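\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{On the Injective Norm of Random Fermionic States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the asymptotic injective norm of a real or complex Gaussian antisymmetric tensor of order $p$ in dimension $d$, uniformly over $2\le p\le d-2$.
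This gives the geometric entanglement of a random state of $p$ fermions up to an additive $o(1)$, and supplies the lower bounds missing from the Kac--Rice analysis of Dartois and Radpay.
For fixed $p$ the limit is governed by the ground state energy of the spherical $p$-spin glass.
For fixed $p\ge3$ we also show that the Hessian at every nearly optimal Slater determinant is uniformly negative.
These two results rely on interpolation bounds for vector spin glasses with matrix-valued overlaps.
For growing $p$, we use a second moment argument on the Grassmannian.
\end{abstract}

\section{Introduction}

A pure state of $p$ fermions in $d$ modes is a unit vector in $\Lambda^p\C^d$.
The uncorrelated states are the Slater determinants $u_1\wedge\dots\wedge u_p$, and a standard measure of entanglement is the largest overlap of a state with one of them.
Up to normalization this is the injective norm of an antisymmetric tensor, which over the reals is the comass of a $p$-form.
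How large is it for a typical state?
The question asks for the maximum of a smooth Gaussian field on a Grassmannian of high dimension.
A first moment computation bounds such a maximum from above, but need not be sharp.
We find the maximum for every particle number, and describe the field near its maximizers when $p$ is fixed.

Let $\K\in\{\R,\C\}$ and $\kappa=\dim_\R\K$.
Let $T\in\Lambda^p\K^d$ have independent standard $\K$-Gaussian coordinates in the orthonormal basis $e_{i_1}\wedge\dots\wedge e_{i_p}$, $i_1<\dots<i_p$, normalized to have $\E|T_{i_1\dots i_p}|^2=1$.
Write $V_r=\{U\in\K^{d\times r}:U^*U=I\}$ for the set of orthonormal $r$-frames.
For $U\in V_p$ with columns $u_1,\dots,u_p$, set
\begin{equation}\label{eq:def}
Y(U)=\la T,u_1\wedge\dots\wedge u_p\ra,
\qquad
\|T\|=\max_{U\in V_p}|Y(U)|.
\end{equation}
Inner products are linear in the second argument, and $|\cdot|$ is the Euclidean or Frobenius norm.
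The covariance of $Y$ is a function of the \emph{overlap matrix} $R=U^*U'$:
\begin{equation}\label{eq:cov}
\E\,\overline{Y(U)}Y(U')=\det R .
\end{equation}
The Hodge star identifies the problems for $p$ and $d-p$, so we assume $p\le d/2$ throughout.

Our answer involves the ground state energy of the spherical pure $p$-spin glass, which we now recall.
This is the centered Gaussian process $H_N$ on the unit sphere of $\R^N$ with covariance $N(u\cdot u')^p$.
For $0<m<L$ define
\[
\mathcal Q(m,L)=\frac12\Big(pL-(p-1)m+\frac1m\log\frac{L}{L-m}\Big).
\]
This is the zero temperature Parisi functional evaluated at a constant order parameter.

\begin{proposition}[\cite{ABC,ChenSen}]\label{prop:pspin}
For $p\ge2$,
\[
E_0(p)\equiv\lim_{N\to\infty}\frac{\E\max H_N}{N}=\inf_{0<m<L}\mathcal Q(m,L).
\]
For $p\ge3$ the infimum is attained, and $E_0(p)>E_\infty(p)\equiv2\sqrt{(p-1)/p}$.
\end{proposition}

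For example $E_0(2)=\sqrt2$ and $E_0(3)\approx1.657$.

\subsection{Main Results}

For $\alpha\in(0,1/2]$ let
\[
c(\alpha)=\frac12+\log(1-\alpha)+\frac{\alpha^2\log\alpha+(1-\alpha)^2\log(1-\alpha)}{2\alpha(1-\alpha)}.
\]
This function is bounded, with $c(0+)=0$ and $c(1/2)=\frac12-2\log2$.
Our main result is one formula, valid for both fields and all particle numbers.

\begin{theorem}\label{thm:main}
Let $\K\in\{\R,\C\}$, and let $p=p(d)$ satisfy $2\le p\le d/2$. As $d\to\infty$,
\[
\frac{\|T\|^2}{p(d-p)}-E_0(p)^2-c(p/d)\to0
\qquad\text{in probability.}
\]
\end{theorem}

The theorem combines two statements with different proofs.

\begin{theorem}\label{thm:fixed}
For fixed $p\ge2$, we have $\|T\|/\sqrt{pd}\to E_0(p)$ in probability as $d\to\infty$.
\end{theorem}

\begin{theorem}\label{thm:growing}
Suppose $p\le d/2$ and $p\to\infty$, and set $\ell=\log p+1+c(p/d)$. Then
\[
\frac{\|T\|^2}{p(d-p)}-\ell-\log\ell\to0
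\qquad\text{in probability.}
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p\to\infty$, with $d=d(p)\ge p^2$ growing fast enough that Theorem~\ref{thm:fixed} gives $\frac{\|T\|^2}{p(d-p)}-E_0(p)^2\to0$ in probability.
Comparing with Theorem~\ref{thm:growing} shows
\begin{equation}\label{eq:E0large}
E_0(p)^2=\log p+\log\log p+1+o(1).
\end{equation}
Now take any sequence $p(d)$.
Every subsequence has a further subsequence on which $p$ is constant or tends to infinity.
In the first case apply Theorem~\ref{thm:fixed} and $c(0+)=0$.
In the second apply Theorem~\ref{thm:growing} and \eqref{eq:E0large}.
\end{proof}

The vector $\psi=T/|T|$ is a uniformly random fermionic state.
Its geometric entanglement relative to Slater determinants is
\[
\mathcal E(\psi)=-\log\max_{U\in V_p}|\la\psi,u_1\wedge\dots\wedge u_p\ra|^2 .
\]
(Viewing $\psi$ as a unit vector in $(\K^d)^{\otimes p}$ and maximizing over product states instead adds $\log p!$.)
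We have $|T|^2/\binom dp\to1$ in probability, and $c(p/d)/E_0(p)^2\to0$ along every sequence. This gives the following.

\begin{corollary}\label{cor:entanglement}
For any sequence $2\le p\le d/2$, in probability as $d\to\infty$,
\[
\mathcal E(\psi)=\log\binom dp-\log\big(p(d-p)E_0(p)^2\big)+o(1).
\]
\end{corollary}

Our last result concerns the stability of the best approximation.
Given orthonormal vectors $u_1,\dots,u_p,w_1,\dots,w_p$ and $\theta\in[0,1]^p$ with $|\theta|=1$, let $U(s)\in V_p$ have columns
\begin{equation}\label{eq:geodesic}
u_i(s)=\cos(s\theta_i)u_i+\sin(s\theta_i)w_i .
\end{equation}
The spans of these curves are exactly the unit speed geodesics of the Grassmannian $\Gr$ of $p$-planes in $\K^d$.

\begin{theorem}\label{thm:hessian}
Fix $p\ge3$ and $\eps>0$. There are $\delta,c>0$ such that for large $d$, the following holds with probability at least $1-e^{-cd}$.
Every curve \eqref{eq:geodesic} with $\re Y(U(0))\ge(E_0(p)-\delta)\sqrt{pd}$ satisfies
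\[
\frac{d^2}{ds^2}\re Y(U(s))\Big|_{s=0}\le-\big(E_0(p)-E_\infty(p)-\eps\big)\sqrt{pd}.
\]
\end{theorem}

At a maximizer of $|Y|$ we may choose the phase so that $Y(U)>0$.
The first derivative of $Y$ along \eqref{eq:geodesic} then vanishes, and the left side above is the Hessian of $|Y|$ on $\Gr$.
So the closest Slater determinant is a nondegenerate maximum, and all of its Hessian eigenvalues are at most a negative constant times $\|T\|$.

\subsection{Connections to the Kac--Rice Formula and Earlier Work}

Gross, Flammia and Eisert \cite{GFE} showed that most multipartite states have nearly maximal geometric entanglement.
Sharp constants come from spin glass theory.
For real symmetric tensors the constant is $E_0(p)$, which Auffinger, Ben Arous and \v{C}ern\'y \cite{ABC} identified as the zero of the Kac--Rice complexity.
Subag \cite{Subag} later obtained it by a second moment computation.
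For real and complex tensors without symmetry, Dartois and McKenna \cite{DM} proved Kac--Rice upper bounds.
Bates and Sohn \cite{BS} proved a matching lower bound for balanced multi-species models, by comparing them with a single-species model.

The closest work is that of Dartois and Radpay \cite{DR}.
They applied the Kac--Rice formula on the Grassmannian to bound the injective norm of antisymmetric tensors from above, both for fixed $p$ and for fixed filling fraction $p/d$, and found agreement with simulations.
To our knowledge, matching lower bounds were not known in either regime.
These lower bounds and Theorem~\ref{thm:hessian} are the new contributions here.
We also give short proofs of the upper bounds, so nothing from \cite{DR} is used below.

\subsection{Proof Ideas}

For positive semi-definite $R$ with $R\preceq I$, one has
\begin{equation}\label{eq:sandwich}
\max\big(0,\ \tr R-(p-1)\big)\le\det R\le\prod_iR_{ii}\le\frac1p\sum_iR_{ii}^p .
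\end{equation}
The right side is the covariance of $p$ independent $p$-spin glasses, one for each column of $U$.
The left side corresponds to a one-step interpolation bound of Guerra's type \cite{Guerra}, which has the same value.
If \eqref{eq:sandwich} held for all overlaps, Slepian's inequality would prove Theorem~\ref{thm:fixed}.
It does not: a rotation of the frame can have determinant $1$ and zero diagonal.

We show that only positive semi-definite overlaps matter in such a comparison.
Bates and Sohn \cite{BS} use Talagrand's positivity principle for the same purpose with scalar overlaps.
That matrix overlaps become positive semi-definite under a small perturbation is a consequence of Panchenko's synchronization theory \cite{PanVector}.
We obtain it directly, by applying the scalar principle to powers of the numbers $\lambda^*R\lambda$ with $\lambda$ complex.

For Theorem~\ref{thm:hessian} we follow Sellke \cite{Sellke}, who bounded the top Hessian eigenvalue in even spherical spin glasses by expanding an interpolation bound for two nearby replicas.
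Here the two replicas form a single tensor on a $2p$-frame, and the comparison just described removes the need for convexity.

When $p$ grows, Theorem~\ref{thm:growing} is proved in Section~\ref{sec:growing} by other means.
The upper bound comes from a mean value property of $Y$.
The lower bound is a second moment estimate for the volume of high points with small gradient.

\subsection{Technical Preliminaries}

We use the following form of Talagrand's positivity principle.

\begin{proposition}[{\cite[Theorem 1]{PanPos}}]\label{prop:positivity}
Let $g_1,g_2,\dots$ be independent centered Gaussian processes on the unit sphere of a finite-dimensional Euclidean space, with covariances $(z\cdot z')^k$.
Let $x_1,x_2,\dots$ be independent and uniform on $[0,1]$, and put $g=v\sum_{k\ge1}2^{-k}x_kg_k$.
For each $\eps>0$ there is $v=v(\eps)$ such that, in every dimension and for every probability measure $\nu$ on the sphere, the probability measure $d\nu_g\propto e^{g}d\nu$ satisfies
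\[
\E\,\nu_g^{\otimes2}(z\cdot z'\le-\eps)\le\eps .
\]
\end{proposition}

We also use some elementary facts.
A wedge of arbitrary vectors is a multiple of a Slater determinant, and its norm is at most the product of their norms. Hence
\begin{equation}\label{eq:multilinear}
|\la T,v_1\wedge\dots\wedge v_p\ra|\le\|T\|\prod_i|v_i|\qquad\text{for all }v_1,\dots,v_p\in\K^d.
\end{equation}
The map $T\mapsto\|T\|$ is $1$-Lipschitz, so
\begin{equation}\label{eq:conc}
\PP\big(\big|\|T\|-\E\|T\|\big|\ge x\big)\le2e^{-x^2/2}.
\end{equation}
For fixed $p$, a net argument gives $\E\|T\|^2\le C_pd$.
The same bound holds for the injective norm of a $p$-tensor with i.i.d.\ standard Gaussian entries.

\section{Proofs for Fixed Particle Number}\label{sec:fixed}

In this section $p$ is fixed and $N=\kappa d$.
We identify $\K^d$ with $\R^N$, with real inner product $\re\la\cdot,\cdot\ra$.
Subsection~\ref{subsec:comparison} proves the comparison inequality.
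Subsections~\ref{subsec:lower} and~\ref{subsec:upper} prove the two halves of Theorem~\ref{thm:fixed}, and Subsection~\ref{subsec:hessian} proves Theorem~\ref{thm:hessian}.

\subsection{Comparison on Positive Semi-Definite Overlaps}\label{subsec:comparison}

Fix $r\ge1$, and let $\mathcal B=\{R\in\K^{r\times r}:\|R\|_{\op}\le1\}$.
Let $\mathcal B_+$ be the set of Hermitian positive semi-definite elements of $\mathcal B$.

\begin{lemma}\label{lem:comparison}
Let $\xi_1,\xi_2:\mathcal B\times\{0,1\}\to\R$ be continuous, with
\[
\xi_1(I,1)=\xi_2(I,1),
\qquad
\xi_1\le\xi_2\ \text{ on }\mathcal B_+\times\{0,1\}.
\]
For each $d$, let $\mathcal A$ be a set of labels and $S\subseteq V_r\times\mathcal A$ a finite set with $\log|S|=O(N)$.
Let $X_1,X_2$ be centered Gaussian processes on $S$ with
\[
\E X_i(U,a)X_i(U',a')=N\xi_i\big(U^*U',\mathbf 1_{a=a'}\big).
\]
Then $\E\max_SX_1\ge\E\max_SX_2-o(N)$.
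\end{lemma}

\begin{proof}
For a unit vector $\lambda\in\C^r$ and an integer $k\ge1$, put
\[
f_{\lambda,k}(R)=\re\big[(\lambda^*R\lambda)^k\big].
\]
A complex number whose powers all have non-negative real part lies in $[0,\infty)$.
So if $f_{\lambda,k}(R)\ge0$ for all $\lambda$ and $k$, then $\lambda^*R\lambda\ge0$ for all complex $\lambda$, which means $R\in\mathcal B_+$.

Fix $\delta>0$.
The set $\mathcal D$ of $R\in\mathcal B$ with $\max_{\iota\in\{0,1\}}(\xi_1-\xi_2)(R,\iota)\ge\delta$ is compact and disjoint from $\mathcal B_+$.
It is therefore covered by finitely many open sets $\{f_j<0\}$, where $f_j=f_{\lambda_j,k_j}$ for $1\le j\le J$.
By compactness we can choose $0<\eps\le\delta/(J+1)$ such that
\begin{equation}\label{eq:cover}
\min_{j\le J}f_j(R)\le-\eps\qquad\text{for all }R\in\mathcal D.
\end{equation}
None of these choices depends on $d$.

Each $f_j$ is a scalar overlap.
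Indeed $z_j(U)=(U\lambda_j)^{\otimes k_j}$ is a unit vector in $(\C^d)^{\otimes k_j}$, and for the real inner product
\[
z_j(U)\cdot z_j(U')=f_j(U^*U').
\]
Let $g^{(1)},\dots,g^{(J)}$ be independent processes as in Proposition~\ref{prop:positivity}, with $v=v(\eps)$, on the corresponding spheres.
Set $h(U)=\sum_jg^{(j)}(z_j(U))$.
Take $X_1,X_2,h$ independent, fix $\beta>0$, and define
\[
\varphi(t)=\E\log\sum_{(U,a)\in S}\exp\Big(\beta\sqrt t\,X_1(U,a)+\beta\sqrt{1-t}\,X_2(U,a)+h(U)\Big).
\]
Write $\la\cdot\ra_t$ for the average over two independent samples from the associated Gibbs measure.
The variances of $X_1$ and $X_2$ agree, so Gaussian integration by parts gives
\[
\varphi'(t)=\frac{\beta^2N}{2}\,\E\big\la(\xi_2-\xi_1)\big(U^*U',\mathbf 1_{a=a'}\big)\big\ra_t .
\]

For each $j$, condition on all the randomness except $g^{(j)}$.
Apply Proposition~\ref{prop:positivity}, with $\nu$ the image under $z_j$ of the Gibbs measure with $g^{(j)}$ omitted.
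This gives $\E\la\mathbf 1\{f_j(U^*U')\le-\eps\}\ra_t\le\eps$.
By \eqref{eq:cover}, $\E\la\mathbf 1\{U^*U'\in\mathcal D\}\ra_t\le J\eps\le\delta$.
Hence $\varphi'(t)\ge-C\beta^2N\delta$, where $C$ depends only on $\xi_1,\xi_2$.

By Jensen's inequality, the presence of $h$ changes $\varphi(t)$ by an amount in $[0,Jv^2/2]$. Therefore
\[
\beta\,\E\max_SX_1+\log|S|+Jv^2/2\ \ge\ \varphi(1)\ \ge\ \varphi(0)-C\beta^2N\delta\ \ge\ \beta\,\E\max_SX_2-C\beta^2N\delta .
\]
Divide by $\beta N$, and send $d\to\infty$, then $\delta\to0$, then $\beta\to\infty$.
\end{proof}

We will apply the lemma using an $\eta$-net of $V_r$, which can be chosen with $e^{O(N)}$ points.
In each application, the process whose maximum must be approximated has a Lipschitz constant of order $N$ in $L^2$, by the preliminaries.
Restricting it to the net lowers its expected maximum by $O(\eta N)$.
We send $\eta\to0$ at the end without further comment.

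\subsection{Lower Bound by Independent Spin Glasses}\label{subsec:lower}

Define $X(U)=\sqrt{\kappa N}\,\re Y(U)$ on $V_p$.
By \eqref{eq:cov} its covariance is $N\re\det R$.
Changing the sign or phase of one column shows that $\max X/N=\|T\|/\sqrt d$.

\begin{proposition}\label{prop:lower}
$\liminf_{d\to\infty}\E\|T\|/\sqrt{pd}\ge E_0(p)$.
\end{proposition}

\begin{proof}
Let $H^{1},\dots,H^{p}$ be independent copies of $H_N$, and set
\[
X'(U)=p^{-1/2}\sum_{i=1}^pH^{i}(u_i).
\]
This process has covariance $\frac Np\sum_i(\re R_{ii})^p$, and the same variance as $X$.
For $R\in\mathcal B_+$, the Hadamard and AM--GM inequalities give
\[
\det R\le\prod_iR_{ii}\le\frac1p\sum_iR_{ii}^p .
\]
Lemma~\ref{lem:comparison}, with a single label, yields $\E\max_{V_p}X\ge\E\max_{V_p}X'-o(N)$.

It remains to see that the orthogonality constraint costs nothing in $X'$.
After composing the $H^i$ with independent Haar rotations, we may choose maximizers $\hat u_i$ of $H^i$ that are independent and uniform on the sphere.
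Their Gram matrix over $\K$ tends to $I$ in probability.
Hence $(\hat u_1,\dots,\hat u_p)$ is at distance $o(1)$ from $V_p$ in $L^2$.
Using the Lipschitz bound and Proposition~\ref{prop:pspin},
\[
\E\max_{V_p}X'\ge p^{-1/2}\sum_i\E\max H^i-o(N)=\big(\sqrt p\,E_0(p)-o(1)\big)N.\qedhere
\]
\end{proof}

\subsection{An Interpolation Bound for Orbits of Tensors}\label{subsec:upper}

We state the upper bound in enough generality to cover two replicas.
Fix $r\ge p$ and a nonzero $M\in\Lambda^p\K^r$.
For $W\in V_r$ set
\[
Y_M(W)=\re\la T,(\Lambda^pW)M\ra .
\]
The \emph{one-body matrix} of $M$ is the positive semi-definite $r\times r$ matrix $\rho$ defined by
\[
\tr(\rho A)=\frac{d}{dt}\la M,\Lambda^p(I+tA)M\ra\Big|_{t=0}.
\]
Its trace is $p|M|^2$. Denote its eigenvalues by $\rho_1,\dots,\rho_r$.

\begin{proposition}\label{prop:interpolation}
For any $m>0$ and $L_1,\dots,L_r>m$,
\begin{equation}\label{eq:interpolation}
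\limsup_{d\to\infty}\frac{\E\max_{V_r}Y_M}{\sqrt d}
\le-\frac{m(p-1)|M|^2}{2}+\frac12\sum_{j=1}^r\Big(\rho_jL_j+\frac1m\log\frac{L_j}{L_j-m}\Big).
\end{equation}
\end{proposition}

\begin{proof}
By a change of basis in $\K^r$, assume $\rho$ is diagonal.
Put $b=(p-1)|M|^2$ and $\sigma=m^2b/2$, and let $\mathcal A$ consist of $\lceil e^{\sigma N}\rceil$ labels.
Take independent standard Gaussians $g_a\in\R$ and $G_{a,j}\in\R^N$, independent of $T$.
Writing $w_j$ for the columns of $W$, define
\[
X_1(W,a)=\sum_j\sqrt{N\rho_j}\;G_{a,j}\cdot w_j,
\qquad
X_2(W,a)=\sqrt{\kappa N}\,Y_M(W)+\sqrt{bN}\,g_a .
\]
In the notation of Lemma~\ref{lem:comparison},
\[
\xi_1(R,\iota)=\iota\re\tr(\rho R),
\qquad
\xi_2(R,\iota)=\re\la M,(\Lambda^pR)M\ra+\iota b .
\]
Both equal $p|M|^2$ at $(I,1)$.

Let $R\in\mathcal B_+$.
Then $\Lambda^pR\succeq0$, so $\xi_1(R,0)\le\xi_2(R,0)$.
Next expand $M$ in wedges of orthonormal eigenvectors of $R$, and use
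\[
t_1+\dots+t_p\le t_1\cdots t_p+(p-1)\qquad\text{for }t_1,\dots,t_p\in[0,1].
\]
This gives $\xi_1(R,1)\le\xi_2(R,1)$.
By Lemma~\ref{lem:comparison}, $\E\max X_2\le\E\max X_1+o(N)$.

We now compute both sides.
Since $\E\max_ag_a=(1-o(1))\sqrt{2\sigma N}$,
\[
\frac{\E\max X_2}{N}=\frac{\E\max Y_M}{\sqrt d}+mb+o(1).
\]
On the other hand $X_1(W,a)\le\frac12\sum_j\big(N\rho_jL_j+|G_{a,j}|^2/L_j\big)$.
Bounding the maximum over $a$ by an exponential moment with parameter $m$ gives
\[
\frac{\E\max X_1}{N}\le\frac\sigma m+\frac12\sum_j\Big(\rho_jL_j+\frac1m\log\frac{L_j}{L_j-m}\Big)+o(1).
\]
As $\sigma/m=mb/2$, this proves \eqref{eq:interpolation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Take $r=p$ and $M=e_1\wedge\dots\wedge e_p$, so that $\rho=I$ and $\max Y_M=\|T\|$.
Apply Proposition~\ref{prop:interpolation} with $\sqrt p\,m$ in place of $m$, and with all $L_j=\sqrt p\,L$.
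The right side of \eqref{eq:interpolation} is then $\sqrt p\,\mathcal Q(m,L)$.
By Proposition~\ref{prop:pspin}, $\limsup\E\|T\|/\sqrt{pd}\le E_0(p)$.
Proposition~\ref{prop:lower} and \eqref{eq:conc} finish the proof.
\end{proof}

\subsection{The Hessian at Near-Maximizers}\label{subsec:hessian}

Let $p\ge3$, and abbreviate $E_0=E_0(p)$ and $E_\infty=E_\infty(p)$.
Implicit constants in this subsection depend only on $p$.
We first expand the interpolation bound for two nearby frames.

\begin{lemma}\label{lem:two-replica}
Fix $\theta\in[0,1]^p$ with $|\theta|=1$, and $s\in(0,1)$.
Maximizing over orthonormal $u_1,\dots,u_p,w_1,\dots,w_p$ in \eqref{eq:geodesic},
\[
\limsup_{d\to\infty}\frac{1}{\sqrt{pd}}\,\E\max\frac{\re Y(U(s))+\re Y(U(-s))}{2}
\le E_0-\frac{s^2}{2}(E_0-E_\infty)+O(s^3).
\]
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_p,e'_1,\dots,e'_p$ be the standard basis of $\K^{2p}$.
For $S\subseteq\{1,\dots,p\}$, let $e_S$ be obtained from $e_1\wedge\dots\wedge e_p$ by replacing $e_i$ with $e_i'$ for each $i\in S$.
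The quantity being maximized is $Y_M(W)$, where $W=(u_1,\dots,u_p,w_1,\dots,w_p)$ and
\[
M=\sum_{|S|\text{ even}}\ \prod_{i\in S}\sin(s\theta_i)\prod_{i\notin S}\cos(s\theta_i)\;e_S .
\]
Thus $|M|^2=1-s^2+O(s^4)$.
Two distinct wedges in this sum differ in at least two factors, so the one-body matrix is diagonal.
Its entries at $e_i'$ and $e_i$ are
\[
\rho_i'=s^4\theta_i^2(1-\theta_i^2)+O(s^6),
\qquad
\rho_i=|M|^2-\rho_i' .
\]

Let $(m_*,L_*)$ minimize $\mathcal Q$.
Stationarity under the scaling $(m,L)\mapsto(tm,tL)$ shows that
\[
pL_*-(p-1)m_*=\frac1{m_*}\log\frac{L_*}{L_*-m_*}=E_0 .
\]
Use \eqref{eq:interpolation} with $m=\sqrt p\,m_*$, and with $L_j=\sqrt p\,L_*$ for the eigenvalues $\rho_i$.
These $p$ terms, together with the first term of \eqref{eq:interpolation}, contribute at most
\[
\frac{\sqrt p\,E_0}{2}\big(|M|^2+1\big)=\sqrt p\,E_0\Big(1-\frac{s^2}{2}\Big)+O(s^4).
\]
For the eigenvalue $\rho_i'$ take $L_j=m+(\rho'_i)^{-1/2}$, or let $L_j\to\infty$ if $\rho'_i=0$.
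Its contribution is at most $\sqrt{\rho_i'}+m\rho_i'/2$.
By Cauchy--Schwarz these contributions sum to at most
\[
s^2\sum_i\theta_i\sqrt{1-\theta_i^2}+O(s^3)\le s^2\sqrt{p-1}+O(s^3)=\frac{s^2}{2}\sqrt p\,E_\infty+O(s^3).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hessian}]
We may work on the event $\|T\|\le2E_0\sqrt{pd}$, which has probability $1-e^{-cd}$.
Put $\phi(s)=\re Y(U(s))/\sqrt{pd}$.
By \eqref{eq:multilinear}, the fourth derivative of $\phi$ is $O(1)$, and $\phi''(0)$ is $O(1)$-Lipschitz in $\theta$.
Since $\phi(0)$ does not depend on $\theta$, it suffices to treat finitely many $\theta$, with $\eps/2$ in place of $\eps$.

Fix such a $\theta$ and a small $s$, and let $\delta=s^3$.
By Lemma~\ref{lem:two-replica} and Gaussian concentration, with probability $1-e^{-cd}$ all curves with this $\theta$ satisfy
\[
\frac{\phi(s)+\phi(-s)}2\le E_0-\frac{s^2}2(E_0-E_\infty)+O(s^3).
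\]
If $\phi(0)\ge E_0-\delta$, the left side is at least $E_0-\delta+\frac{s^2}2\phi''(0)-O(s^4)$.
Hence $\phi''(0)\le-(E_0-E_\infty)+O(s)$.
Taking $s$ small in terms of $\eps$ completes the proof.
\end{proof}

\section{Proof for Growing Particle Number}\label{sec:growing}

Here we prove Theorem~\ref{thm:growing}. Set
\[
q=d-p,\qquad D=pq,\qquad n=\kappa D=\dim_\R\Gr .
\]
All limits are taken as $p\to\infty$, uniformly in $q\ge p$.
Note that $\ell=\log p+O(1)$.
We regard $|Y|$ as a function on $\Gr$, and write $\mu$ for the invariant probability measure.
If $x,x'\in\Gr$ have principal angles $\theta_1,\dots,\theta_p\in[0,\pi/2]$, their geodesic distance is $\mathrm{dist}(x,x')=(\sum_i\theta_i^2)^{1/2}$.

\subsection{Local Expansion and Volumes}

Given $x\in\Gr$, choose a frame $U$ for $x$ and a frame $U_\perp$ for its orthogonal complement.
For $Z\in\K^{q\times p}$ let $x_Z$ be the span of $U+U_\perp Z$.
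The singular values of $Z$ are the tangents of the principal angles between $x$ and $x_Z$.
Expanding the wedge of the columns of $U+U_\perp Z$ gives
\begin{equation}\label{eq:chart}
|Y|(x_Z)=\frac{|P(Z)|}{\det(I+Z^*Z)^{1/2}},
\qquad
P=\sum_{k=0}^pP_k,
\qquad
P_k(Z)=\sum_{|I|=|J|=k}t_{I,J}\det Z_{I,J}.
\end{equation}
The coefficients $t_{I,J}$ are independent standard $\K$-Gaussians.
In particular $P_0=Y(U)$, and $P_1(Z)=\la g,Z\ra$ for a standard Gaussian $g\in\K^{q\times p}$.

\begin{lemma}\label{lem:remainder}
There is an absolute constant $C_0$ such that, with probability at least $1/2$,
\begin{equation}\label{eq:remainder}
\Big|\sum_{k\ge2}P_k(Z)\Big|\le C_0\sqrt D\,|Z|^2\qquad\text{for all }|Z|\le1/2 .
\end{equation}
\end{lemma}

\begin{proof}
The $k\times k$ minors of $Z$ are the matrix entries of $Z^{\otimes k}$ between orthonormal antisymmetric vectors.
So for $|Z|,|Z'|\le1$,
\[
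\E|P_k(Z)-P_k(Z')|^2\le|Z^{\otimes k}-Z'^{\otimes k}|^2\le k^2|Z-Z'|^2.
\]
The Sudakov--Fernique inequality, applied to the real and imaginary parts, gives $\E\sup_{|Z|\le1}|P_k(Z)|\le Ck\sqrt D$.
Sum these bounds with weights $2^{2-k}$, and use homogeneity and Markov's inequality.
\end{proof}

In the chart \eqref{eq:chart}, $\mu$ has the matrix Cauchy density
\begin{equation}\label{eq:density}
\frac{\det(I+Z^*Z)^{-\kappa d/2}}{\vol},
\qquad
\vol=\pi^{n/2}\prod_{i=1}^p\frac{\Gamma(\kappa i/2)}{\Gamma(\kappa(q+i)/2)} .
\end{equation}
Here $\vol$ is the Riemannian volume of $\Gr$.
Let $b(r)$ be the volume of a Euclidean ball of radius $r$ in $\R^n$, divided by $\vol$.

\begin{lemma}\label{lem:volume}
For all $x\in\Gr$ and $r>0$, we have $\mu\{x':\mathrm{dist}(x,x')\le r\}\le b(r)$. Moreover, uniformly in $r$,
\begin{equation}\label{eq:b}
b(r)=\exp\Big(\frac n2\big(1+\log r^2-\ell+o(1)\big)\Big).
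\end{equation}
\end{lemma}

\begin{proof}
The first claim is Bishop's volume comparison, since $\Gr$ has non-negative curvature.
For the second, Stirling's formula gives
\[
\log\vol=\frac n2\log\frac{2\pi}{\kappa}-\frac\kappa2\int_0^p\!\!\int_0^q\log(s+t)\,dt\,ds+O(p\log d),
\]
and the error is $o(n)$. With $\alpha=p/d$,
\[
\frac1D\int_0^p\!\!\int_0^q\log(s+t)\,dt\,ds
=\log d-\frac32-\frac{\alpha^2\log\alpha+(1-\alpha)^2\log(1-\alpha)}{2\alpha(1-\alpha)}
=\log D-\ell .
\]
Hence $\frac2n\log\vol=\log(2\pi/n)+\ell+o(1)$.
The unit ball of $\R^n$ has volume $(2\pi e/n)^{n/2}e^{o(n)}$, and \eqref{eq:b} follows.
\end{proof}

The next lemma shows that the value and the gradient decorrelate at large distances.

\begin{lemma}\label{lem:decorrelation}
The cross-covariance between the standard Gaussian vectors $(P_0,g)$ at $x$ and at $x'$ has operator norm at most $2e^{\pi^2/4}p\,e^{-\mathrm{dist}(x,x')^2/2}$.
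\end{lemma}

\begin{proof}
Choose frames for $x$ and $x'$ with $\la u_i,u_j'\ra=\mathbf 1_{i=j}\cos\theta_i$.
Let $\tau$ be the product of the $p-2$ largest cosines.
Since $\cos\theta\le e^{-\theta^2/2}$ and $\theta_i\le\pi/2$,
\[
\tau\le e^{\pi^2/4}e^{-\mathrm{dist}(x,x')^2/2}.
\]
Let $\omega_i(v)$ be the wedge $u_1\wedge\dots\wedge u_p$ with $u_i$ replaced by $v$, and define $\omega'_j(v')$ similarly.
The vector $(P_0,g)$ lists the coordinates of $T$ in a subspace whose unit vectors have the form $\sum_i\omega_i(v_i)$ with $\sum_i|v_i|^2=1$.
Computing Gram determinants,
\begin{align*}
\la\omega_i(v),\omega'_j(v')\ra&=\la v,u_i'\ra\la u_j,v'\ra\prod_{k\ne i,j}\cos\theta_k\qquad(i\neq j),\\
\la\omega_i(v),\omega'_i(v')\ra&=\la v,v'\ra\prod_{k\ne i}\cos\theta_k-\sum_{l\ne i}\la v,u_l'\ra\la u_l,v'\ra\prod_{k\ne i,l}\cos\theta_k .
\end{align*}
Both have modulus at most $2\tau|v||v'|$.
Summing over $i,j$ and using $\sum_i|v_i|\le\sqrt p$ gives the bound $2p\tau$.
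\end{proof}

\subsection{The Upper Bound}

Center the chart \eqref{eq:chart} at a maximizer of $|Y|$.
Let $r^2=1/\ell$ and $B=\{x_Z:|Z|\le r\}$.
The measure $\mu(B)$ is deterministic.
On $B$ we have $\det(I+Z^*Z)\le e^{r^2}$, and $d\,r^2=o(n)$. So \eqref{eq:density} and \eqref{eq:b} give
\[
\log\frac1{\mu(B)}=\frac n2\big(\ell+\log\ell-1+o(1)\big).
\]

Multiplying the rows of $Z$ by independent random signs preserves $B$, $\mu$ and $Z^*Z$.
It averages every $P_k$ with $k\ge1$ to zero.
Therefore the mean of $|Y|$ over $B$ is at least $e^{-r^2/2}|P_0|=e^{-r^2/2}\|T\|$.
By Jensen's inequality, for $\lambda>0$,
\[
\mu(B)\exp\big(\lambda e^{-r^2/2}\|T\|\big)\le\int e^{\lambda|Y|}\,d\mu .
\]
The right side has expectation at most $C(1+\lambda)e^{\lambda^2/(2\kappa)}$.
Take $\lambda^2=2\kappa\log(1/\mu(B))$.
By Markov's inequality, with probability tending to one,
\[
e^{-1/\ell}\|T\|^2\le D\big(\ell+\log\ell-1+o(1)\big).
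\]
Multiplying by $e^{1/\ell}$ gives $\|T\|^2/D\le\ell+\log\ell+o(1)$.

\subsection{The Lower Bound}

Fix $\eps\in(0,1)$, and set
\[
E^2=\ell+\log\ell-\eps,\qquad a=E\sqrt D,\qquad\eta^2=\eps/2 .
\]
Then
\begin{equation}\label{eq:E}
E^2-\log E^2-\ell=-\eps+o(1).
\end{equation}
Call $x\in\Gr$ \emph{good} if the expansion \eqref{eq:chart} at $x$ satisfies
\[
a\le|P_0|\le a+1,\qquad|g|\le\eta\sqrt D,\qquad\text{and \eqref{eq:remainder}}.
\]
These conditions do not depend on the choice of frames.
For fixed $x$ they are independent events.
Put $I_\eta=\eta^2-1-\log\eta^2$.
By Lemma~\ref{lem:remainder} and the lower tail of the $\chi^2$ distribution, the probability that $x$ is good is
\begin{equation}\label{eq:first}
\mathfrak p=\exp\Big(-\frac n2\big(E^2+I_\eta+o(1)\big)\Big).
\end{equation}
Let $\mathcal G$ be the set of good points, so that $\E\mu(\mathcal G)=\mathfrak p$.

\begin{lemma}\label{lem:second}
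For an absolute constant $C$ and all large $p$, we have $\E\mu(\mathcal G)^2\le5\,\mathfrak p^2\exp(CnE^2/p^2)$.
\end{lemma}

\begin{proof}
Let $A$ be a large integer depending only on $\eps$.
We split the pairs $(x,x')\in\mathcal G^2$ according to their distance.

\medskip\noindent
\emph{Close pairs: $\mathrm{dist}(x,x')\le A/E$.}
Write $x'=x_Z$ in the chart at $x$, so that $|Z|\le2A/E=o(1)$.
We may assume $P_0>0$.
Since $x'$ is good and $\det(I+Z^*Z)\ge1+|Z|^2$,
\[
|P(Z)|\ge a\sqrt{1+|Z|^2}.
\]
Since $x$ is good,
\[
|P(Z)|\le P_0+\re P_1(Z)+\frac{|P_1(Z)|^2}{2P_0}+C_0\sqrt D|Z|^2
\le a+1+\re\la g,Z\ra+(C_0+1)\sqrt D|Z|^2 .
\]
As $\sqrt D=o(a)$, these inequalities give $\frac{a'}2|Z|^2\le1+\re\la g,Z\ra$ for a deterministic $a'=(1-o(1))a$.
Completing the square,
\[
\Big|Z-\frac g{a'}\Big|^2\le\frac{|g|^2}{a'^2}+\frac2{a'}\le(1+o(1))\frac{\eta^2}{E^2}.
\]
The density \eqref{eq:density} is at most $1/\vol$.
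So whenever $x$ is good, the good points close to it have measure at most $b\big((1+o(1))\eta/E\big)$.
By \eqref{eq:b}, \eqref{eq:E} and \eqref{eq:first}, close pairs contribute at most
\[
\mathfrak p\cdot b\big((1+o(1))\eta/E\big)=\mathfrak p^2\exp\Big(\frac n2\big(\eta^2-\eps+o(1)\big)\Big)=o(\mathfrak p^2).
\]

\medskip\noindent
\emph{Intermediate pairs: $A^2/E^2\le\mathrm{dist}(x,x')^2\le6\log p$.}
Consider the shell $j\le E^2\,\mathrm{dist}(x,x')^2<j+1$, for an integer $A^2\le j\le6E^2\log p$.
By \eqref{eq:cov}, the correlation of the two values of $Y$ has modulus $\prod_i\cos\theta_i\le t$, where $t=e^{-j/(2E^2)}$.
Their covariance matrix has norm at most $1+t$.
The probability that both have modulus at least $a$ is therefore at most
\[
\exp\Big(-\frac{nE^2}{1+t}+o(n)\Big)
=\exp\Big(-\frac n2\Big(E^2+E^2\tanh\frac{j}{4E^2}+o(1)\Big)\Big).
\]
By Lemma~\ref{lem:volume}, the shell has measure at most $b(\sqrt{j+1}/E)$.
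Using \eqref{eq:E} and \eqref{eq:first}, its contribution is at most
\[
\mathfrak p^2\exp\Big(\frac n2\Big(1+2I_\eta+\log(j+1)-E^2\tanh\frac j{4E^2}+o(1)\Big)\Big).
\]
We have $E^2\tanh\frac j{4E^2}\ge\min(j/8,E^2/2)$, and $j=O(E^4)$.
So for $A$ and $p$ large, each shell contributes at most $\mathfrak p^2e^{-n}$.
There are $O(E^4)$ shells, and their total is $o(\mathfrak p^2)$.

\medskip\noindent
\emph{Distant pairs: $\mathrm{dist}(x,x')^2\ge6\log p$.}
Consider the real Gaussian vector $\zeta\in\R^{2(n+\kappa)}$ formed by $\sqrt\kappa\,(P_0,g)$ at $x$ and at $x'$.
By Lemma~\ref{lem:decorrelation}, its covariance differs from the identity by $\varrho=O(p^{-2})$ in operator norm.
Its density, divided by the standard Gaussian density, is thus at most
\[
(1-\varrho)^{-(n+\kappa)}e^{\varrho|\zeta|^2/2}.
\]
When both points satisfy the first two conditions for being good, $|\zeta|^2=O(nE^2)$, and this ratio is at most $\exp(CnE^2/p^2)$.
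For a single point, these two conditions have probability at most $2\mathfrak p$ by Lemma~\ref{lem:remainder}.
Hence distant pairs contribute at most $4\mathfrak p^2\exp(CnE^2/p^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growing}]
The upper bound was shown above.
By Lemma~\ref{lem:second} and the Cauchy--Schwarz inequality,
\[
\PP(\|T\|\ge a)\ge\PP(\mu(\mathcal G)>0)\ge\tfrac15\exp(-CnE^2/p^2).
\]
Comparing with \eqref{eq:conc} gives $\E\|T\|\ge a-C'E\sqrt D/p-C'$.
A second use of \eqref{eq:conc} shows that, with probability tending to one,
\[
\frac{\|T\|}{\sqrt D}\ge E-\frac{C'E}{p}-D^{-1/4}.
\]
Since $E^2=O(\log p)$ and $D\ge p^2$, squaring gives $\|T\|^2/D\ge\ell+\log\ell-\eps-o(1)$.
As $\eps$ was arbitrary, the proof is complete.
\end{proof}

\end{document}
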